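# Covering points by polygonal paths: a tight bound with crossings and new bounds without

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the least number of edges that suffices to cover any $n$ points in the plane by a polygonal path. The best known bounds were $n/2\le f(n)\le n/2+O(n/\log n)$. We prove that
$$f(n)=n/2+\Theta(\sqrt n).$$
We also solve Welzl's problem on perfect subsets, which are subsets that a path can cover at the rate of two points per edge. The largest size that can be guaranteed is $\Theta(\sqrt n)$, where only $\Omega(\log n)$ was known. Both results rest on a new exact theorem of Erdős–Szekeres type.

By a separate construction, we lower the upper bounds for noncrossing covering paths, noncrossing covering trees and perfect rainbow polygons from $6n/7$, $4n/5$ and $7k/5$ to $3n/4$, $2n/3$ and $4k/3$, up to additive constants. We also improve the lower bounds for the last two problems.

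## 1. Introduction

A *covering path* for a finite set $P\subset\mathbb R^2$ is a polygonal path that contains every point of $P$. Its vertices may lie anywhere in the plane. *Covering trees* are defined in the same way. Morić (see [3, 4]) asked two questions: how many edges does a covering path for $n$ points need in the worst case, and how many does it need if it may not cross itself? Denote the answers by $f(n)$ and $\pi(n)$.

### Paths that may cross

If no three points are collinear, an edge covers at most two of them, so $f(n)\ge\lceil n/2\rceil$. Dumitrescu, Gerbner, Keszegh and Tóth [4] proved
$$f(n)\le n/2+O(n/\log n).$$

Following Welzl, a set of $m$ points is *perfect* if it has a covering path with at most $\lceil m/2\rceil$ edges. Let $p(n)$ be the largest integer such that every $n$-point set has a perfect subset of at least that size. Welzl observed that the Erdős–Szekeres theorem [5] gives $p(n)=\Omega(\log n)$.

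It was asked in [4] whether $f(n)-n/2$ is unbounded, and whether Welzl's bound can be improved. To our knowledge, none of these bounds has been improved since. We answer both questions and determine the orders of magnitude.

**Theorem 1.**
$$\frac n2+\frac{\sqrt{2n}}4-O(n^{1/4})\ \le\ f(n)\ \le\ \frac n2+\sqrt{2n}+O(\log n).$$
The lower bound holds for every connected straight-line graph that covers the points, with crossings allowed.

**Theorem 2.** $\ \sqrt{2n}-2\le p(n)\le 4\sqrt{2n}+5$.

The main tool is the following exact result.

**Theorem 3.** Let $k\ge1$. Among any $\binom{2k}2+1$ points with distinct $x$-coordinates, some $2k$ lie on an $x$-monotone path with $k$ edges. This is false for $\binom{2k}{2}$ points.

By comparison, forcing $2k$ points on a convex or concave chain takes exponentially many points [5].

### Noncrossing paths, trees and polygons

Let $\tau(n)$ be the analogue of $\pi(n)$ for noncrossing covering trees. A *perfect rainbow polygon* for a coloured point set is a simple polygon that contains exactly one point of each colour, in its interior or on its boundary. Let $\rho(k)$ be the least integer such that every $k$-coloured set with no three collinear points has such a polygon with at most $\rho(k)$ vertices.

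Biniaz [2] proved upper bounds for $\pi$, $\tau$ and $\rho$ with leading coefficients $21/22$, $4/5$ and $7/5$. Akitaya et al. [1] improved the first to $6/7$.

**Theorem 4.** For $n,k\ge3$,
$$\pi(n)\le 3\lceil n/4\rceil+3,$$
$$6n/11-O(1)\le\tau(n)\le\lfloor 2n/3\rfloor+1,$$
$$12k/11-O(1)\le\rho(k)\le2\lfloor 2k/3\rfloor+2.$$

The leading coefficients compare as follows.

| | previous lower | new lower | new upper | previous upper |
|---|---|---|---|---|
| $\pi$ | $5/9$ [4] | unchanged | **3/4** | $6/7$ [1] |
| $\tau$ | $9/17$ [4] | **6/11** | **2/3** | $4/5$ [2] |
| $\rho$ | $20/19$ [6] | **12/11** | **4/3** | $7/5$ [2] |

**Conventions.** After a rotation, the given points have distinct $x$-coordinates. We write $a<b$ if $a$ is to the left of $b$. An increasing sequence of points is a *cup* if its consecutive slopes strictly increase, and a *cap* if they strictly decrease. Our constructions of paths and trees allow collinear points.

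## 2. Long paths with two points on every edge

Let $\chi$ colour the increasing triples of a linearly ordered set with $+$ and $-$. Call a sequence $q_1<\dots<q_{2t}$ *linked* if
$$\chi(q_{2i-1},q_{2i},q_{2i+1})=\chi(q_{2i},q_{2i+1},q_{2i+2})\qquad(1\le i<t).$$
The common colour may depend on $i$.

For a planar point set, put $\chi(a,b,c)=+$ if $\operatorname{slope}(ab)\le\operatorname{slope}(bc)$, and $\chi(a,b,c)=-$ otherwise.

**Lemma 5.** For this colouring, a linked sequence of $2t$ points lies on an $x$-monotone path with $t$ edges.

*Proof.* Suppose $a<b<c<d$ and $\chi(a,b,c)=\chi(b,c,d)$. The slope of $bc$ lies weakly between the slopes of $ab$ and $cd$. Hence
$$c-b=\alpha(b-a)+\beta(d-c)\quad\text{for some }\alpha,\beta\ge0.$$
Put $v=b+\alpha(b-a)=c-\beta(d-c)$. Then $b$ lies on the segment $av$, and $c$ lies on $vd$. So the segments $q_1q_2,\ q_3q_4,\dots$ can be extended until consecutive ones meet, and they then form the required path. ∎

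The next statement is purely combinatorial. Its proof uses the familiar device of labelling each element by the longest sequence that ends there, as in Seidenberg [7]. We apply the device twice.

**Proposition 6.** For every two-colouring of the increasing triples of an ordered set with more than $\binom{2k}2$ elements, there is a linked sequence of length $2k$.

*Proof.* Let $M(b)$ be the largest $t$ such that a linked sequence of length $2t$ ends at $b$. Set $M=0$ for the first element. Every other element has $M\ge1$. Let $Q_t=\{b:M(b)=t\}$. We claim that
$$|Q_t|\le4t+1.\tag{1}$$

This is clear for $t=0$, so let $t\ge1$ and $Q_t\neq\emptyset$. For each $b\in Q_t$, fix a linked sequence of length $2t$ ending at $b$, and let $b^-$ be its second-to-last element. For $b<c$ in $Q_t$, put
$$\sigma(b,c)=-\chi(b^-,b,c).$$

Let $b<c<d$ be in $Q_t$. If $\chi(b,c,d)=\chi(b^-,b,c)$, we could append $c,d$ to the sequence ending at $b$ and obtain $M(d)>t$. Therefore
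$$\chi(b,c,d)=\sigma(b,c)\qquad\text{for all }b<c<d\text{ in }Q_t.\tag{2}$$

Let $z$ be the last element of $Q_t$, and let $Q'=Q_t\setminus\{z\}$. For $c\in Q'$, let $N(c)$ be the largest $j\ge1$ for which there are $c_1<\dots<c_{2j-1}=c$ in $Q'$ with
$$\sigma(c_{2i-1},c_{2i})=\sigma(c_{2i},c_{2i+1})\qquad(1\le i<j).$$
By (2), appending $z$ to such a sequence gives a linked sequence of length $2j$. Hence $1\le N(c)\le M(z)=t$.

Let $L$ be a level set of $N$. There are no $u<v<w$ in $L$ with $\sigma(u,v)=\sigma(v,w)$, since that would give $N(w)>N(u)$. To each $v\in L$ assign the set
$$A(v)=\{\sigma(u,v):u\in L,\ u<v\}\subseteq\{+,-\}.$$
For $v<w$ in $L$, the colour $\sigma(v,w)$ belongs to $A(w)$ but not to $A(v)$. So the sets $A(v)$ are distinct, and $|L|\le4$. Thus $|Q'|\le4t$, which proves (1).

An initial part of even length of a linked sequence is linked. So if there is no linked sequence of length $2k$, then $M\le k-1$ everywhere, and the number of elements is at most
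$$\sum_{t=0}^{k-1}(4t+1)=\binom{2k}2.\qquad∎$$

Lemma 5 and Proposition 6 prove the first assertion of Theorem 3.

**The lower bound in Theorem 2.** Given $m\ge2$ points, take the largest $k$ with $\binom{2k}2<m$. Then $m\le\binom{2k+2}2<(2k+2)^2/2$. So a path with $k$ edges covers $2k>\sqrt{2m}-2$ of the points. ∎

**The upper bound in Theorem 1.** Repeatedly remove such a set of $2k$ points, until at most one point remains. To count the rounds, charge $1/(2k)$ to each point removed in a round of size $2k$.

Number the points $n,n-1,\dots$ in order of removal. The round that removes point $i$ starts with at least $i$ points. For $i\ge8$, point $i$ is therefore charged at most $1/(\sqrt{2i}-2)$. The number of rounds is at most
$$O(1)+\sum_{i=8}^n\frac1{\sqrt{2i}-2}=\sqrt{2n}+O(\log n).$$
The paths found have at most $n/2$ edges in total. At most one extra edge per round joins them, and the possible remaining point, into a single path. ∎

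## 3. Matching constructions

A *cascade* is a point set, split from left to right into consecutive groups $C_1,\dots,C_k$ called *columns*, that has the following properties.

- **(C1)** A triple $a<b<c$ is a cap if $b,c$ lie in the same column and $a$ lies in an earlier one. Every other triple is a cup.
- **(C2)** If $a<b<d$ and $c<d$, then $d$ is strictly farther from the line $ab$ than $c$ is.
- **(C3)** No three lines spanned by pairwise disjoint pairs of points are concurrent.

In particular, no three points are collinear. Every subset of a cascade is a cascade.

Property (C1) describes the Erdős–Szekeres construction with no cap of four points [5]. It controls monotone paths. Property (C2) will allow us to reduce arbitrary paths to monotone ones.

**Lemma 7.** Cascades exist with any prescribed column sizes.

*Proof.* We add the points from left to right. Call a pair *entering* if it consists of a point of the current column and a point of an earlier column. We maintain the invariant that every entering pair has larger slope than every non-entering pair. When a new, empty column is opened, there are no entering pairs and the invariant is trivial.

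To add a point to the current column, choose $\theta$ greater than all non-entering slopes and less than all entering slopes. Put $d=(X,\theta X)$ with $X$ large. Then $d$ lies below the lines of the entering pairs and above the lines of all other pairs. Its distance from each of these lines tends to infinity with $X$. So (C1) and (C2) are preserved.

The slopes of the new pairs tend to $\theta$, so they compare correctly with all old slopes. Suppose $a$ is in an earlier column and $b\ne d$ is in the current column. Then $a,b,d$ is a cap, so $\operatorname{slope}(ad)>\operatorname{slope}(bd)$. Hence the invariant is preserved too.

Finally, (C1) and (C2) are open conditions, and a small generic perturbation gives (C3). ∎

As in [4], we classify segments by the number of points they cover. Suppose a family of $s$ segments covers a cascade of $n$ points. Assign each point to one segment that contains it. Let $s_i$ be the number of segments with $i$ assigned points, for $i=0,1,2$. Then
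$$n=2s_2+s_1,\qquad 2s-n=2s_0+s_1.\tag{3}$$

A segment with two assigned points is *perfect*. Regard the perfect segments as the edges of a graph on their endpoints, and call its connected components *chains*. Let $\gamma$ be the number of chains. Deleting an edge from a graph creates at most one new component. So if the $s$ segments are the edges of a connected graph, then
$$\gamma\le s_0+s_1+1.\tag{4}$$

**Lemma 8.** In a cascade, the following hold.

(a) Every chain is a path consisting of at most two $x$-monotone subpaths.

(b) The points assigned to an $x$-monotone path of perfect segments form a cup.

(c) A cup has at most one point in each column other than the column where it starts.

*Proof.* (a) We first show that two perfect segments cannot have the same right endpoint $v$. Let their pairs be $a<b$ and $c<d$, named so that $b<d$. Then $v$ lies on the line $ab$, and $d$ lies on the segment $cv$. So $d$ is no farther from the line $ab$ than $c$ is, contradicting (C2).

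By (C3), a chain has maximum degree at most two. It is not a cycle, since the rightmost vertex of a cycle would be a common right endpoint. So it is a path on which the $x$-coordinate has no interior local maximum. This proves (a).

(b) Let consecutive segments have pairs $a<b$ and $c<d$. Their common endpoint has $x$-coordinate between those of $b$ and $c$. Thus the slope of $bc$ is a convex combination of the slopes of $ab$ and $cd$, and $a,b,c,d$ is a cup or a cap.

If $a,b,c$ is a cap, then $b,c$ share a column, so $b,c,d$ is a cup by (C1). The four points therefore cannot form a cap. It follows that the slopes increase along the whole sequence.

(c) Two points in a later column would form a cap with the first point of the cup. ∎

If $|C_j|\le j$ for all $j\le k$, then by (c) a cup starting in column $j$ has at most $j+(k-j)=k$ points.

**Sharpness of Theorem 3.** Take a cascade with columns of sizes $1,2,\dots,2k-1$. It has $\binom{2k}2$ points and no cup of $2k$ points. On an $x$-monotone path with $k$ edges through $2k$ of its points, every edge would be perfect. This contradicts Lemma 8(b). ∎

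**The upper bound in Theorem 2.** Let $k$ be least with $\binom{k+1}2\ge n$, so that $k<\sqrt{2n}+1$. Take an $n$-point cascade with $k$ columns and $|C_j|\le j$.

Apply (3) to a perfect subset and its covering path. It gives $2s_0+s_1\le1$, and then (4) gives $\gamma\le2$. By Lemma 8, the subset consists of at most four cups and at most one further point. Its size is at most $4k+1$. ∎

**The lower bound in Theorem 1.** Let $k$ be largest with $\binom{k+1}2\le n$, so that $k=\sqrt{2n}-O(1)$. Take an $n$-point cascade with $k$ columns and $|C_j|\ge j$. Suppose a connected graph with $s$ edges covers it, and put $\Delta=2s-n$.

By (3), (4) and Lemma 8, the points are partitioned into $u\le2\Delta+2$ cups and $s_1\le\Delta$ leftover points.

Suppose $u<k$. Let $u_j$ be the number of these cups that start in the first $j$ columns. As $j$ goes from $0$ to $k$, the integer $j-u_j$ goes from $0$ to $k-u$. It increases only in steps of one, and only at columns where no cup starts.

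So for each $i=1,\dots,k-u$ there is a column $j$ in which no cup starts and for which $j-u_j=i$. By Lemma 8(c), the cups contain at most $u_j$ points of this column. At least $i$ of its points are left over. Hence
$$\Delta\ge1+2+\dots+(k-u)\ge(k-u)^2/2.$$

Whether or not $u<k$, we conclude that
$$k\le u+\sqrt{2\Delta}\le2\Delta+2+\sqrt{2\Delta}.$$
Thus $\Delta\ge k/2-O(\sqrt k)$, and $s=n/2+\Delta/2\ge n/2+\sqrt{2n}/4-O(n^{1/4})$. ∎

This completes the proofs of Theorems 1–3.

## 4. Noncrossing covers: upper bounds

Like [1, 2, 4], we cut the point set into small groups of consecutive points. The new idea is to join the groups far away from the points, by almost vertical edges that each cover a point of their own.

### Trees

Translate so that the leftmost point is the origin. Put $U=(0,H)$ and $D=(0,-H)$, with $H$ large. The edge $UD$ covers the leftmost point. Split the other $n-1$ points into consecutive triples and at most two leftover points.

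For each triple $a<b<c$, choose $U$ if $a$ is on or above the line $bc$, and choose $D$ otherwise. Draw an edge from the chosen vertex through $a$ until it meets the line $bc$, at a point $v$. Then draw the edge $vc$. As $H\to\infty$, the point $v$ tends to the point of the line $bc$ with the same $x$-coordinate as $a$. So for large $H$ the edge $vc$ contains $b$. Join each leftover point directly to $U$.

The result is a covering tree with
$$1+\lceil2(n-1)/3\rceil=\lfloor2n/3\rfloor+1$$
edges.

To see that it is noncrossing, fix a horizontal strip whose interior contains the given points and the limits of all the points $v$. Inside the strip, the edges at $U$ and $D$ tend to vertical segments. So for large $H$, the parts belonging to different triples, to the leftover points and to $UD$ have disjoint $x$-ranges there. Above the strip, all edges end at $U$ and have distinct directions. The same holds below the strip with $D$. Hence $\tau(n)\le\lfloor2n/3\rfloor+1$. ∎

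### Rainbow polygons

Choose one point of each colour and build the tree above for the chosen points. For large $H$, the tree contains no other point of the coloured set. For the edges at $U$ and $D$, this is because all points have distinct $x$-coordinates. For the other edges, it is because no three points are collinear.

Now thicken the tree as in [6, Section 2]. In each angle between consecutive edges at a vertex, including the full angle at a leaf, place a point on the bisector very close to the vertex. Join these points in the order of a walk around the tree. For a plane tree with $s\ge2$ edges, this gives a simple polygon with at most $2s$ vertices that contains the tree and lies in an arbitrarily small neighbourhood of it. Hence $\rho(k)\le2\lfloor2k/3\rfloor+2$. ∎

### Paths

Add at most three points and split the set into consecutive quadruples. For a quadruple $a<b<c<d$, take the segment of the line $bc$ between the vertical lines through $a$ and $d$. Attach to its left end a vertical ray containing $a$, and to its right end a vertical ray containing $d$. Call this three-edge curve a *block*. Different blocks have disjoint $x$-ranges.

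A block is *up* or *down* if both of its rays point in that direction. Otherwise it is *mixed*. By adding one mixed block on the right if necessary, we may assume that the number of mixed blocks is odd. There are then at most $\lceil n/4\rceil+1$ blocks. We will join them into one path without adding any edges.

**Pairing the rays.** Call a block *primary* if it is one of the following:

- a mixed block;
- a down block with an even number of mixed blocks to its left;
- an up block with an odd number of mixed blocks to its left.

Traverse the primary blocks from left to right, entering the first one from below. Up and down blocks are entered by their left ray and exited by their right ray. Mixed blocks take us from one side to the other. By the definition of primary blocks, each can be entered on the side where the previous one was exited. Pair each exit ray with the next entry ray, and call these pairs *low*. Between the two rays of a low pair there is no other ray with the same direction.

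Two rays of primary blocks remain unpaired. The first entry ray $\alpha$ is the leftmost downward ray of all. Since the number of mixed blocks is odd, the last exit ray $\omega$ is the rightmost upward ray of all.

List the non-primary up blocks from left to right. Pair the right ray of each with the left ray of the next, and pair the right ray of the last with $\omega$. Chain the non-primary down blocks in the same way, and pair the left ray of the first with $\alpha$. Empty lists are skipped. Call these pairs *high*.

The pairs link all blocks into a single path. Consider the $x$-intervals spanned by the pairs of one direction. The low intervals are pairwise disjoint, and so are the high intervals. A low interval that meets a high interval lies in its interior.

**Making paired rays meet.** For each upward pair, place a vertex over the midpoint of its interval, at height $H$ for a low pair and at height $H^2$ for a high pair. Use heights $-H$ and $-H^2$ for downward pairs.

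Replace each paired ray by the segment that starts at this vertex, passes through the ray's point $a$ or $d$, and ends on the line $bc$ of its block. Move the ends of the middle segments accordingly. Truncate the two unpaired rays just beyond their points.

Fix a horizontal strip whose interior contains all points, original middle segments and truncated rays. Inside the strip, the blocks converge to their original positions as $H\to\infty$. So for large $H$ they are disjoint there and still cover their points.

Outside the strip, each pair forms two sides of a triangle whose base converges to the pair's interval. Triangles over disjoint intervals are disjoint. Over a low interval that lies inside a high interval, the sides of the high triangle have height $\Omega(H^2)$, while those of the low triangle have height at most $H$. So the path is noncrossing for large $H$.

The path has three edges per block. Hence $\pi(n)\le3\lceil n/4\rceil+3$. ∎

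## 5. Noncrossing covers: lower bounds

We combine cascades with an idea from [4]: two segments through a pair of very close points obstruct each other.

**Lemma 9.** For every $m$ there is a cascade with $m$ columns of size two and algebraically independent coordinates, together with pairwise disjoint closed discs $D_j\supset C_j$, such that the following hold.

(i) No line spanned by two points outside $C_j$ meets $D_j$.

(ii) Let $C_j=\{c,c'\}$, let $d$ lie in a later column, and let $w\notin C_j\cup\{d\}$ be another point of the cascade. Then the lines $cd$ and $c'w$ meet in the interior of $D_j$.

*Proof.* We choose $\varepsilon>0$ small in terms of $m$, and then $\lambda$ large in terms of both. Put
$$\varepsilon_j=\varepsilon^{m+1-j},\qquad a_j=(1,2j),\qquad b_j=a_j+\varepsilon_j(1,2j-1),\qquad C_j=\{\lambda^ja_j,\lambda^jb_j\}.$$

For $q\in C_j$, let $\theta(q)$ be the slope of the line from the origin to $q$. It equals $2j$ or $2j-\varepsilon_j/(1+\varepsilon_j)$. As $\lambda\to\infty$, the slope from any point of an earlier column to $q$ tends to $\theta(q)$. The line spanned by $C_j$ has slope $2j-1$. Comparing these slopes gives (C1).

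For (C2), let $a<b<d$ with $d\in C_j$. The point $a$ lies in an earlier column, so all points of earlier columns are within $O(\lambda^{j-1})$ of the line $ab$. There are two cases.

- If $b\notin C_j$, the line has slope at most $2j-2+o(1)$. Both points of $C_j$ are above it at distance $\Omega(\lambda^j)$, and the right one is farther.
- If $b\in C_j$, the line has slope $2j+o(1)$, and $d$ is at distance $\Omega(\varepsilon_j\lambda^j)$ from it.

In both cases (C2) holds.

Let $D_j$ have centre $\lambda^ja_j$ and radius $\lambda^j/(3m)$. These discs are disjoint and contain their columns in their interiors. To check (i) and (ii), scale the plane by $\lambda^{-j}$ and let $\lambda\to\infty$.

For (i), consider a line spanned by two points outside $C_j$. If its left point is in an earlier column, the line tends to $y=\mu x$, with $0\le\mu\le2m$ and $|\mu-2j|\ge1$. This limit is at distance more than $1/(3m)$ from $a_j$. If its left point $q$ is in a later column, its limiting slope differs from $\theta(q)$ by at least $1$, so the line escapes to infinity. This proves (i).

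For (ii), let $d\in C_l$ with $l>j$. The limiting slope of $cd$ is $\theta(d)$. That of $c'w$ is $\theta(w)$ or $\theta(c')$. The two slopes lie in $[0,2m]$ and differ by at least $\varepsilon_l/2\ge\varepsilon_j/(2\varepsilon)$. At $x=1$, both lines are within vertical distance $2m\varepsilon_j$ of $a_j$. So they meet within distance $O(m^2\varepsilon)$ of $a_j$. This is less than $1/(3m)$ for small $\varepsilon$.

All these conditions are open. A small perturbation makes the coordinates algebraically independent, which also gives (C3). ∎

Two segments *cross* if they meet in a single point that is interior to both.

**Lemma 10.** If pairwise noncrossing segments cover the set of Lemma 9, then $2m\le8\gamma+3s_1$.

*Proof.* Call an interior vertex of a chain a *pass* if it is the right endpoint of one perfect segment and the left endpoint of the next. By Lemma 8(a), each chain has at most one interior vertex that is not a pass. So if there are $r$ passes, then $s_2\le2\gamma+r$. We will show that $r\le2\gamma+s_1$. The lemma then follows from $2m=2s_2+s_1$.

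Let $v$ be a pass. Let its left segment have the pair $a<b$, and let its right segment $e$ have the pair $c<d$. By Lemma 8(b), these four points form a cup. Columns have size two, so Lemma 8(c) shows that the column $C_j=\{c,c'\}$ contains none of $a,b,d$.

The vertex $v$ lies on the line $ab$, so $v\notin D_j$ by (i). Also $d\notin D_j$. Therefore $e$ passes right through $D_j$ and has no endpoint in it.

If $c'$ is the only point assigned to its segment, charge the pass to that segment.

Otherwise $c'$ is assigned to a perfect segment $e'$. By (ii), the lines of $e$ and $e'$ meet at a point $z\in D_j$. This point is interior to $e$, so it is not interior to $e'$. Hence $e'$ has an endpoint on the segment $c'z\subset D_j$. By (i), the only perfect segments that meet $D_j$ are $e$ and $e'$. So this endpoint is an end of a chain, and we charge the pass to it.

Two different passes cannot use the same column $C_j$. Their right segments would both pass right through $D_j$, and would cross by (ii). The object charged determines the column, so no object is charged twice. There are $s_1$ segments with one assigned point and $2\gamma$ ends of chains, so $r\le2\gamma+s_1$. ∎

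**Trees.** Let $n=2m$, and let a noncrossing tree with $s$ edges cover the set of Lemma 9. By Lemma 10, (4) and (3),
$$n\le8s_0+11s_1+8\le11(2s-n)+8.$$
So $s\ge(6n-4)/11$. For odd $n$, add one arbitrary point. ∎

**Rainbow polygons.** We use the following reduction of Flores-Peñaloza et al. [6, Section 2]. Partition the edges of a noncrossing tree into the least number $s$ of pairwise noncrossing segments, each a path of collinear edges. A *fork* is a vertex that is interior to one segment and is an endpoint of another. Its multiplicity is $2$ if segments end there from both sides, and $1$ otherwise. Let $t$ be the total multiplicity of the forks.

> If $S$ consists of $n$ points with algebraically independent coordinates, and every noncrossing covering tree for $S$ has $2s+t\ge R$, then $\rho(n+1)\ge R$.

Take the set of Lemma 9, with $n=2m$, and apply Lemma 10 to the $s$ segments of such a tree. Their union is connected, and each fork is interior to just one of them. So, viewed as the edges of a graph on their endpoints, they form at most $t+1$ components. Hence $\gamma\le s_0+s_1+t+1$, and
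$$n\le8s_0+11s_1+8t+8\le11(2s+t-n)+8.$$
Thus $2s+t\ge(12n-8)/11$. For odd $n$, add one generic point. This gives $\rho(k)\ge12k/11-O(1)$ and completes the proof of Theorem 4. ∎

## 6. What remains open

Theorem 3 is exact. Theorems 1 and 2 determine $f(n)-n/2$ and $p(n)$ up to a factor of $4+o(1)$, and the coefficients of $\sqrt n$ remain open. Theorem 4 narrows all three gaps in the noncrossing setting, but it does not determine the leading coefficients of $\pi$, $\tau$ and $\rho$.
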